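\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Err}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Cylinders' percolation: exact decoupling and the optimal error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal error in the sprinkled decoupling inequality for Poisson cylinders in $\R^d$, $d\ge3$, introduced by Alves and Teixeira. Consider two balls of radius $L$ at distance $R$. We show that it is enough to sprinkle the radius of the cylinders. The error then vanishes once $R\ge CL^2$ for decreasing functions, and once $R\ge CL^3$ for increasing functions. Both thresholds are of the right order, and for $L^2\ll R\ll L^3$ we find the exact exponential rate of the error, including its constant. It is also enough to sprinkle only the intensity, in which case the two thresholds become $L^{d+1}$ and $L^{2d+1}$.
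\end{abstract}

\section{Introduction}

Let $\omega$ be a Poisson process of lines in $\R^d$, $d\ge3$, whose intensity is $u$ times the isometry invariant measure (see Subsection~\ref{ss:model}). The cylinder set $\C_u^\rho$ consists of the points within distance $\rho$ of a line of $\omega$. Tykesson and Windisch \cite{TW} introduced this model and studied the percolation of its complement.

Throughout the paper $B_1$ and $B_2$ are closed balls of radius $L$ whose centers are at distance $R\ge2L$. A \emph{function of $B_i$} is a measurable map from closed sets to $[0,1]$ which depends on a set only through its intersection with $B_i$. Monotonicity refers to inclusion. A single cylinder may visit both balls, and for this reason the covariance bound of \cite[Lemma 3.3]{TW} is only polynomial, of order $u(L^2/R)^{d-1}$.

Alves and Teixeira \cite[Theorem 1.1]{AT} obtained a much smaller error by increasing both the intensity and the radius. They proved that if $\eps,\delta,\alpha\in(0,1)$, $\rho\in[1,4]$ and $R\ge L^{2+\alpha}/\eps$, then increasing functions $f_i$ of $B_i$ satisfy
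\begin{equation}\label{e:AT}
\IE\big[f_1(\C_u^\rho)f_2(\C_u^\rho)\big]\le \IE\big[f_1(\C_u^{\rho+\eps})\big]\IE\big[f_2(\C_{u+\delta}^{\rho+\eps})\big]+c^{-1}\exp\big\{-c\delta\eps^{d-1}L^{\alpha(d-1)}\big\},
\end{equation}
and they gave a version for decreasing functions with the same error. We know of no later improvement of \eqref{e:AT}.

Our first theorem removes the need for $\delta$, reduces the error, and in two regimes eliminates it. It is stated in terms of the normalized separation
\[
T:=\big(\eps R/L^2\big)^{d-1}.
\]

\begin{theorem}\label{t:main}
There are $c,C>0$ depending only on $d$ such that the following holds for all $u>0$, $\delta\ge0$, $\rho\in[1,4]$, $\eps\in(0,1)$ and $L\ge1$, provided that $T\ge C$.
\begin{enumerate}[(a)]
\item If $g_1$ is any function of $B_1$ and $g_2$ is a decreasing function of $B_2$, then
\[
\IE\big[g_1(\C_u^\rho)g_2(\C_u^\rho)\big]\le \IE\big[g_1(\C_u^\rho)\big]\IE\big[g_2(\C_u^{\rho-\eps})\big].
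\]
\item If $f_1,f_2$ are increasing functions of $B_1,B_2$, then
\[
\IE\big[f_1(\C_u^\rho)f_2(\C_u^\rho)\big]\le \IE\big[f_1(\C_u^{\rho+\eps})\big]\IE\big[f_2(\C_{u+\delta}^{\rho+\eps})\big]+\exp\big\{-c(u+\delta)\eps^{d-1}T\log T\big\}.
\]
\item If moreover $(u+\delta)\eps^{d-1}T\ge CL^{d-1}$, then (b) holds without the error term.
\end{enumerate}
\end{theorem}

To see how far this can be pushed, we define the \emph{optimal errors}
\begin{align*}
\Err^+&:=\sup\Big\{\IE\big[f_1(\C_u^\rho)f_2(\C_u^\rho)\big]-\IE\big[f_1(\C_{u+\delta}^{\rho+\eps})\big]\IE\big[f_2(\C_{u+\delta}^{\rho+\eps})\big]\Big\},\\
\Err^-&:=\sup\Big\{\IE\big[g_1(\C_u^\rho)g_2(\C_u^\rho)\big]-\IE\big[g_1(\C_{u-\delta}^{\rho-\eps})\big]\IE\big[g_2(\C_{u-\delta}^{\rho-\eps})\big]\Big\},
\end{align*}
where $f_i$ ranges over increasing and $g_i$ over decreasing functions of $B_i$. Both are nonnegative. In the next two theorems $u>0$ and $\rho\in[1,4]$ are fixed, and constants may depend on $d,u,\rho,\eps,\delta$. We write $\kappa_n$ for the volume of the unit ball of $\R^n$.

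\begin{theorem}\label{t:sharp}
Fix $\eps\in(0,1)$ and $\delta\in[0,u/2)$. There is $c_1>0$ such that, for all large $L$:
\begin{enumerate}[(a)]
\item $\Err^-\asymp1$ if $R\le c_1L^2$, and $\Err^-=0$ if $R\ge c_1^{-1}L^2$.
\item $\Err^+\asymp1$ if $R\le c_1^{-1}L^2$, and $\Err^+=0$ if $R\ge c_1^{-1}L^3$. For $c_1^{-1}L^2\le R\le c_1L^3$ we have $-\log\Err^+\asymp T\log T$.
\item As $R/L^2\to\infty$ and $R/L^3\to0$,
\[
\Err^+=\exp\Big\{-(1+o(1))\,\frac{4e\kappa_{d-1}^2}{d\kappa_d}\,\frac{(u+\delta)^2}{u}\,\eps^{d-1}\,T\log T\Big\}.
\]
\end{enumerate}
\end{theorem}

One can also leave the radius untouched, at the price of a larger separation.

\begin{theorem}\label{t:intensity}
Fix $\eps=0$ and $\delta\in(0,u/2)$. There is $c_2>0$ such that, for all large $L$:
\begin{enumerate}[(a)]
\item $\Err^-\asymp\min\{1,L^2/R\}^{d-1}$ if $R\le c_2L^{d+1}$, and $\Err^-=0$ if $R\ge c_2^{-1}L^{d+1}$.
\item $\Err^+\asymp\min\{1,L^2/R\}^{d-1}$ if $R\le c_2L^{2d}$, and $\Err^+=0$ if $R\ge c_2^{-1}L^{2d+1}$. For $c_2L^{2d}\le R\le c_2L^{2d+1}$ we have $-\log\Err^+\asymp(R/L^{2d})^{d-1}\log L$.
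\end{enumerate}
\end{theorem}

\begin{remark}
Some comments are in order.
\begin{enumerate}[\qquad a)]
\item At $R=L^{2+\alpha}/\eps$ we have $T=L^{\alpha(d-1)}$. Hence Theorem~\ref{t:main}(b) replaces $\delta$ by $(u+\delta)\log T$ in the exponent of \eqref{e:AT}. In Theorem~\ref{t:main}(a) there is no error and no sprinkling in $B_1$, and one may take $\alpha=0$ up to a constant.
\item By Theorem~\ref{t:sharp}, no inequality for general monotone functions has a small error when $R\ll L^2$. This differs from random interlacements and the Gaussian free field, where a distance proportional to $L$ suffices \cite{PR,PT}.
\item In \cite{AT} the sprinkling of the radius is regarded as essential. Theorem~\ref{t:intensity} confirms this for increasing functions up to distance $L^{2d}$, and shows that it is dispensable beyond.
\item Theorem~\ref{t:main} applies to cubes by enclosing them in balls. In \cite[Theorem 3.1]{AT} the functions may also depend monotonically on the number of cylinders meeting the box. The couplings behind Theorem~\ref{t:main}(a,b) match cylinders injectively, so they cover this variant too.
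\item The condition $\delta<u/2$ is used only in the lower bounds on $\Err^-$. It is needed there: for $\delta\ge u/2$, splitting $\omega$ into two independent halves gives $\Err^-=0$.
\end{enumerate}
\end{remark}

\paragraph{Previous results on the model}
The phase transition of the vacant set was established in \cite{TW} for $d\ge4$ and in \cite{HST} for $d=3$. Connectedness of the cylinder set was proved in \cite{BT}, and cover times were studied in \cite{BM}. A three-box version of \eqref{e:AT} is used in \cite{AT} to prove transience of the vacant set for small $u$. Sprinkled decoupling for random interlacements goes back to Sznitman \cite{Sz}. For Gaussian fields, inequalities without error are known for restricted classes of events; see Severo \cite{Se} and the discussion by Muirhead \cite{Mu}.

\paragraph{Overview of the proofs}
We take from \cite{AT} the observation that a thickening by $\eps$ absorbs a tilt of order $\eps/L$. There it is used to resample the directions of the nearly vertical lines. We instead push \emph{every} line away from the axis joining the balls, and restore the intensity by a tiny dilation, as in the scaling relation of the Boolean model \cite{MR}. This empties a cap of directions. For decreasing functions one can then discard the lines meeting both balls, a step already present in \cite[Section 4]{TW}, but now at no cost in intensity.

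For increasing functions we refill the cap with independent lines. If $k$ lines meet both balls, we need $k$ new lines in each ball. The first event has probability about $\lambda^k/k!$ and the second about $(\Lambda^k/k!)^2$, where $\lambda\ll\Lambda$ are the expected numbers of shared and new lines. So the coupling works up to $k\approx e\Lambda^2/\lambda$.

For the lower bounds we use the event that a ball contains $k$ tubes pointing at the other ball. The difficulty is to show that it is very costly to cover such tubes by cylinders in other directions, even when $k$ is of order $L^{d-1}$. We do this by deleting a few exceptional lines, in the spirit of \cite{JR}, and following a quadratic potential of the kind used by Blackwell \cite{Bl}.

\paragraph{Open problems}
We do not determine the leading constant in Theorem~\ref{t:intensity}(b), nor the constants in the thresholds at which the errors vanish. We also leave open the optimal error for increasing functions of three or more aligned balls.

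\paragraph{Organization of the paper}
Section~\ref{s:prelim} fixes notation. Section~\ref{s:dec} proves Theorem~\ref{t:main} and all upper bounds, and Section~\ref{s:many} treats several balls. Section~\ref{s:cover} contains the covering estimate, from which Section~\ref{s:opt} derives the lower bounds.

\paragraph{A word about constants}
The letters $c,C$ denote positive constants that may change between occurrences. In Subsections~\ref{ss:room}--\ref{ss:main} and in Section~\ref{s:many} they depend only on $d$. Elsewhere they may also depend on $u,\rho,\eps,\delta$ and on fixed auxiliary parameters, but never on $L$, $R$, or the number of objects being counted. The constant implicit in $O(\eta)$ depends only on $d$.

\section{Preliminaries}\label{s:prelim}

Put $m:=d-1$. We write $B(A,r)$ for the closed $r$-neighborhood of $A$, and call the last coordinate vertical.

\subsection{The Poisson cylinder process}\label{ss:model}

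Let $\sigma$ be the uniform probability measure on directions, that is, on unit vectors up to sign. As in \cite{TW,AT}, the measure $\mu$ on lines is obtained by choosing a direction according to $\sigma$ and a point of the orthogonal hyperplane according to Lebesgue measure. The process $\omega$ is Poisson with intensity $u\mu$, and we identify it with its set of lines. For any set of lines $\xi$ let $\C^\rho(\xi):=\bigcup_{l\in\xi}B(l,\rho)$, so that $\C_u^\rho=\C^\rho(\omega)$.

A non-horizontal line has the form $\{(p+tq,t):t\in\R\}$ with $p,q\in\R^m$, and we call $|q|$ its \emph{slope}. In these coordinates
\begin{equation}\label{e:mu}
\dd\mu=\beta\,(1+|q|^2)^{-(d+1)/2}\dd p\dd q,\qquad \beta:=\frac{2}{d\kappa_d}.
\end{equation}
Integrating in $q$, the lines of $\omega$ within angle $r$ of the vertical cross a horizontal hyperplane in a Poisson process of density
\begin{equation}\label{e:density}
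u\beta\kappa_m\sin^m r.
\end{equation}
Let $F(r)$, $0\le r\le\pi/2$, be the $\sigma$-measure of the directions within angle $r$ of a given one. Since $F'(r)$ is proportional to $\sin^{m-1}r$, the function $F$ is convex and $F(r)\asymp r^m$.

For random closed sets we write $X\preceq_B Y$ if they can be coupled so that $X\cap B\subset Y$. This relation is transitive and is preserved by taking unions with independent sets.

\subsection{Shared lines}\label{ss:shared}

We place the centers of $B_1$ and $B_2$ on the vertical axis, at heights $0$ and $R$. Let $p_1(l),p_2(l)\in\R^m$ be the positions of a line $l$ at these heights, so that $q=(p_2-p_1)/R$. All our radii in Sections~\ref{s:dec} and~\ref{s:many} are at most $5$, so only lines meeting $\hat B_i:=B(B_i,5)$ affect $B_i$. Call a line \emph{shared} if it meets both $\hat B_1$ and $\hat B_2$. Let $\omega_i$ be the set of lines of $\omega$ that meet $\hat B_i$ and are not shared.

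Assume $L\ge20$ and $R\ge10L$, and set
\[
D:=\{p\in\R^m:|p|\le2L\},\qquad h:=5L^2/R,\qquad \lambda:=u\beta R^{-m}|D|^2 .
\]
A shared line has slope at most $4L/R$ and satisfies $p_1,p_2\in D$. Inside $\hat B_i$ it stays within distance $h$ of the vertical line through $p_i$. For $\zeta\subset D$ let $\W(\zeta)$ be the union of the vertical cylinders of radius $\rho+h$ based at the points of $\zeta$. We write $\W_a$ for $\W(\zeta)$ when $\zeta$ is a Poisson process of density $a$ on $D$, independent of everything else.

By \eqref{e:mu}, the pairs $(p_1,p_2)$ of the shared lines form a Poisson process of density at most $u\beta R^{-m}$. Adding independent points, we obtain a homogeneous Poisson process on $D\times D$ of total intensity $\lambda$. It is independent of $(\omega_1,\omega_2)$, and its two projections $\xi_1,\xi_2$ satisfy
\begin{equation}\label{e:shared}
\C_u^\rho\cap B_i\subset\C^\rho(\omega_i)\cup\W(\xi_i),\qquad i=1,2.
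\end{equation}

\section{Decoupling inequalities}\label{s:dec}

\paragraph{Roadmap}
\begin{enumerate}[(i)]
\item Either kind of sprinkling creates room for an independent cloud $\W_a$.
\item Two independent clouds dominate the shared lines, unless these are too numerous.
\item The remaining error disappears once it is smaller than the probability that two further clouds cover both balls.
\end{enumerate}

\subsection{Making room}\label{ss:room}

In this subsection $B$ is either of the balls $B_i$, and we move its center to the origin.

\begin{lemma}\label{l:push}
Let $\eta\in(0,1/2]$, $L\ge C/\eta$, $\eps\in(0,1)$, $\rho\in(0,5]$ and $r:=(1-\eta)\eps/L$. Let $\omega^{>r}$ be the set of lines of $\omega$ whose angle with the vertical exceeds $r$. Then
\begin{equation}\label{e:push}
\C_u^\rho\preceq_B\C^{\rho+\eps}(\omega^{>r}).
\end{equation}
If also $h\le\eta\eps$, then
\begin{equation}\label{e:room}
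\C_u^\rho\cup\W_a\preceq_B\C_u^{\rho+\eps}\qquad\text{for } a=u\beta\kappa_m\sin^m r.
\end{equation}
\end{lemma}

\begin{proof}
For a line $l$ at angle $\theta$ with the vertical, define $\theta'\in[r,\pi/2]$ by
\[
F(\theta')=F(r)+(1-F(r))F(\theta).
\]
Then $\theta'\ge\theta$. As $F$ is convex and vanishes at $0$, it is superadditive, whence $\theta'\le\theta+r$. Let $O_l$ be the rotation by the angle $\theta'-\theta$, in the plane spanned by the vertical and the direction of $l$, which turns this direction away from the vertical. Put
\[
M_l:=(1-F(r))^{-1/m}O_l,\qquad \Phi(l):=M_l(l).
\]
Under $\sigma$ the variable $F(\theta)$ is uniform on $[0,1]$. So the new direction has law $\sigma$ conditioned on $\{\theta'>r\}$. The map $M_l$ depends only on the direction of $l$, and the dilation multiplies the density of positions by $1-F(r)$. Hence $\Phi$ maps $\mu$ to its restriction to angles larger than $r$, and $\Phi(\omega)$ has the law of $\omega^{>r}$.

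We have $\|M_l-\mathrm{Id}\|\le r+Cr^2$. If $x\in B\cap B(l,\rho)$, the point $z\in l$ nearest to $x$ has $|z|\le L+5$. Thus $|M_lz-z|\le(L+5)(r+Cr^2)\le\eps$, and $x\in B(\Phi(l),\rho+\eps)$. This proves \eqref{e:push}.

Now add to $\Phi(\omega)$ an independent Poisson process of lines, with intensity $u\mu$ restricted to angles at most $r$. The union has the law of $\omega$. By \eqref{e:density}, the new lines cross height $0$ with density $a$. Inside $B$, the vertical cylinder of radius $\rho+h$ based at such a crossing lies within distance $\rho+h+Lr\le\rho+\eps$ of the corresponding line. This proves \eqref{e:room}.
\end{proof}

When the radius is fixed, we cover one thick cylinder by $d$ ordinary ones.

\begin{lemma}\label{l:simplex}
Let $\rho\in[1,4]$, $h\le c$ and $0<\delta\le L^m$. Let $\omega'$ be the set of non-shared lines of a Poisson process of intensity $\delta\mu$. Then $\W_a\preceq_B\C^\rho(\omega')$ for $a=c(\delta L^{-m})^d$.
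\end{lemma}

\begin{proof}
Let $w_1,\dots,w_d$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^m$, so that $\max_j\langle y,w_j\rangle\ge|y|/m$ for all $y$. For $|y|\le\rho$,
\[
\min_j|y-\rho w_j/m|^2\le|y|^2-2\rho|y|/m^2+\rho^2/m^2\le\rho^2(1-m^{-2}),
\]
as one checks at $|y|=0$ and $|y|=\rho$, using $m\ge2$. With $b:=1/(2m^2)$, the disc $B(p,\rho+h)\subset\R^m$ is therefore covered by the discs $B(p+\rho w_j/m,\rho+h-b)$. Assume $h\le b/6$.

Split the process into $d$ independent processes of intensity $\delta\mu/d$, and tile $\R^m$ by cubes of diameter $b/3$. Call a cube $Q$ \emph{open} if, for every $j$, the $j$-th process has a line with $p\in Q+\rho w_j/m$ and slope in $[b/(6L),b/(3L)]$. Such lines are not shared, since $4L/R<b/(6L)$. At all heights in $[-L,L]$ they are within distance $2b/3$ of $p'+\rho w_j/m$, for every $p'\in Q$. So if $Q$ is open, they cover $\W(Q)\cap B$.

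The cubes are open independently, with probability at least $c(\delta L^{-m})^d$. A Poisson process of density $a$ meets them independently, with probability at most $a|Q|$. The claim follows.
\end{proof}

\subsection{Dominating the shared lines}

Given $a_1,a_2>0$, let $\Err(a_1,a_2)$ be the supremum of
\[
\IE\big[f_1(\C_u^\rho)f_2(\C_u^\rho)\big]-\IE\big[f_1(\C_u^\rho\cup\W_{a_1})\big]\IE\big[f_2(\C_u^\rho\cup\W_{a_2})\big]
\]
over increasing functions $f_i$ of $B_i$. Put
\[
\Lambda_i:=a_i|D|,\qquad H:=\frac{\Lambda_1\Lambda_2}{\lambda}=\frac{a_1a_2R^m}{u\beta},
\]
and let $N,N_1,N_2$ be independent Poisson variables with means $\lambda,\Lambda_1,\Lambda_2$.

\begin{proposition}\label{p:cloud}
Let $L\ge20$, $R\ge10L$ and $\rho\in[1,4]$.
\begin{enumerate}[(i)]
\item We have $\Err(a_1,a_2)\le\IP[N>k]$ for every integer $k\ge0$ such that
\begin{equation}\label{e:tails}
\IP[N\ge j]\le\IP[N_1\ge j]\,\IP[N_2\ge j]\qquad\text{for }1\le j\le k.
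\end{equation}
\item If $4\lambda\le\min\{\Lambda_1,\Lambda_2\}$, then \eqref{e:tails} holds for $k=\lfloor H/2\rfloor$, and $\IP[N>k]\le(2e\lambda/H)^{H/2}$.
\item If in addition $H\ge CL^m$, then $\Err(2a_1,2a_2)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\psi_i(j)$ be the expectation of $f_i(\C^\rho(\omega_i)\cup\W(\zeta))$, where $\zeta$ consists of $j$ independent uniform points of $D$. The function $\psi_i$ is nondecreasing, and
\[
\IE[\psi_i(N_i)]\le y_i:=\IE\big[f_i(\C_u^\rho\cup\W_{a_i})\big].
\]
Given their common number of points, $\xi_1$ and $\xi_2$ are independent uniform samples. So \eqref{e:shared} gives $\IE[f_1(\C_u^\rho)f_2(\C_u^\rho)]\le\IE[\psi_1(N)\psi_2(N)]$. By \eqref{e:tails}, the law of $N$ given $N\le k$ is dominated by that of $\min\{N_1,N_2\}$. With $\pi_0:=\IP[N>k]$ we conclude that
\begin{equation}\label{e:mult}
\IE\big[f_1(\C_u^\rho)f_2(\C_u^\rho)\big]\le(1-\pi_0)y_1y_2+\pi_0 .
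\end{equation}

(ii) Let $S_j(x):=\sum_{n\ge1}x^nj!/(j+n)!$. Then $\IP[N\ge j]/\IP[N\ge j+1]=1+1/S_j(\lambda)$, and similarly for $N_i$. The ratio $S_j(x)/x$ is increasing and at least $1/(j+1)$. Hence, for $j+1\le H/2$,
\[
\frac{S_j(\lambda)}{S_j(\Lambda_1)}+\frac{S_j(\lambda)}{S_j(\Lambda_2)}+\frac{S_j(\lambda)}{S_j(\Lambda_1)S_j(\Lambda_2)}\le\frac\lambda{\Lambda_1}+\frac\lambda{\Lambda_2}+\frac{j+1}{H}\le1 .
\]
This says that $1+1/S_j(\lambda)\ge(1+1/S_j(\Lambda_1))(1+1/S_j(\Lambda_2))$. Multiplying over $j$ gives \eqref{e:tails}. Next, $x:=2e\lambda/H=2e\lambda^2/(\Lambda_1\Lambda_2)\le e/8$, and so $\pi_0\le(e\lambda/(k+1))^{k+1}\le x^{H/2}$.

(iii) Let $\pi_i:=\IP[B_i\subset\W_{a_i}]$. This event occurs if the cloud has a base point in each of $CL^m$ cubes of diameter $1$. Therefore $\pi_i\ge(c\min\{1,a_i\})^{CL^m}$. We may assume $H\ge|D|$, which gives $a_1\ge\lambda/\Lambda_2$ and $a_2\ge\lambda/\Lambda_1$. Thus
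\[
\pi_1\pi_2\ge(cx)^{CL^m}\ge x^{C'L^m}\ge\pi_0
\]
as soon as $H\ge2C'L^m$. Dividing $f_i$ by its maximum, we may assume that $f_i(B_i)=1$. Since $\W_{2a_i}$ is the union of two independent copies of $\W_{a_i}$,
\[
\prod_{i=1,2}\IE\big[f_i(\C_u^\rho\cup\W_{2a_i})\big]\ge\prod_{i=1,2}\big((1-\pi_i)y_i+\pi_i\big)\ge(1-\pi_1\pi_2)y_1y_2+\pi_1\pi_2 .
\]
This is at least the right-hand side of \eqref{e:mult}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:main}

Enlarging the balls by a constant factor, we may assume $L\ge C$. We use Lemma~\ref{l:push} with $\eta=1/2$, so that $r=\eps/(2L)$. As $T\ge C$, we have $R\ge10L$, $h\le\eps/2$ and $4L/R\le r$.

No line of $\omega^{>r}$ is shared. Hence \eqref{e:push}, with $\rho-\eps$ in place of $\rho$, gives $\C_u^{\rho-\eps}\preceq_{B_2}\C^\rho(\omega_2)$. Moreover $g_2(\C_u^\rho)\le g_2(\C^\rho(\omega_2))$, and $\omega_2$ is independent of the lines meeting $\hat B_1$. This proves (a).

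Let $u_1:=u$ and $u_2:=u+\delta$. Applying \eqref{e:room} at intensity $u_i$ gives
\[
\C_u^\rho\cup\W_{2a_i}\preceq_{B_i}\C_{u_i}^{\rho+\eps}\qquad\text{with } a_i\asymp u_i(\eps/L)^m .
\]
Here $\Lambda_i\asymp u_i\eps^m$, $\lambda\asymp u\eps^m/T$ and $H\asymp(u+\delta)\eps^mT$. In particular $\lambda/\Lambda_i\le C/T\le1/4$ and $2e\lambda/H\le C/T^2\le1/T$. Parts (b) and (c) now follow from Proposition~\ref{p:cloud}. \qed

\subsection{The upper bounds in Theorems~\ref{t:sharp} and~\ref{t:intensity}}

The upper bounds in Theorem~\ref{t:sharp}(a,b) are contained in Theorem~\ref{t:main}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:sharp}(c)]
Note that $T\to\infty$ and $L\to\infty$. Put
\begin{equation}\label{e:Hstar}
H_*:=\beta\kappa_m^2\frac{(u+\delta)^2}{u}\eps^mT,
\end{equation}
so that the claim reads $-\log\Err^+\sim2eH_*\log T$. Fix a small $\eta>0$ and apply \eqref{e:room} at intensity $u+\delta$ in both balls. Then $\Lambda_1=\Lambda_2=:\Lambda$ converges to a positive constant, $\lambda\asymp1/T$, and $H\sim(1-\eta)^{2m}H_*$.

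Let $k:=\lfloor(1-\eta)eH\rfloor$. Since $\IP[N\ge j]\le\lambda^j/j!$ and $\IP[N_i\ge j]\ge e^{-\Lambda}\Lambda^j/j!$, condition \eqref{e:tails} holds provided that
\[
\log j!-j\log H\le-2\Lambda\qquad\text{for }1\le j\le k.
\]
The left-hand side is convex in $j$. It tends to $-\infty$ at $j=1$ and, by Stirling's formula, at $j=k$. So Proposition~\ref{p:cloud}(i) eventually applies, and gives
\[
\Err^+\le(e\lambda/k)^k=\exp\{-(2+o(1))k\log T\}.
\]
It remains to let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:intensity}]
We may assume $R\ge CL^2$. Replacing $\omega$ by $\omega_1$ changes a function of $B_1$ with probability at most $\lambda$, and makes it independent of any function of $B_2$. Hence $\Err^\pm\le2\lambda\le C(L^2/R)^m$, which is the bound of \cite{TW}.

Let $a\asymp L^{-md}$ be given by Lemma~\ref{l:simplex}. If $R\ge CL^{d+1}$, the density $\lambda/|D|\asymp(L/R)^m$ of $\xi_2$ is at most $a$. By \eqref{e:shared} and Lemma~\ref{l:simplex}, the shared lines at intensity $u-\delta$ are then dominated in $B_2$ by the non-shared lines at intensity $\delta$. Thus $\C_{u-\delta}^\rho\preceq_{B_2}\C^\rho(\omega_2)$, and $\Err^-=0$ follows as in Theorem~\ref{t:main}(a).

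Lemma~\ref{l:simplex} also gives $\C_u^\rho\cup\W_a\preceq_{B_i}\C_{u+\delta}^\rho$. Take $a_1=a_2=a/2$, so that $\Lambda_i\asymp L^{-m^2}$ and $H\asymp(R/L^{2d})^m$. For $R\ge c_2L^{2d}$ we have $\lambda/\Lambda_i\le CL^{-m^2}$. Proposition~\ref{p:cloud} then yields $\Err^+\le\exp\{-cH\log L\}$, and $\Err^+=0$ if $R\ge CL^{2d+1}$.
\end{proof}

\section{Many-box decoupling}\label{s:many}

The next result improves and extends the three-box inequality \cite[Theorem 4.1]{AT}, whose hypotheses prevent a line from meeting all three boxes. It is not used in later sections.

\begin{theorem}\label{t:many}
Let $u>0$, $\delta\ge0$, $\rho\in[1,4]$, $\eps\in(0,1)$, $L\ge C$ and $B_i=B(x_i,L)$ for $1\le i\le n$.
\begin{enumerate}[(a)]
\item If $\sum_{j\ne i}\big(L^2/(\eps|x_i-x_j|)\big)^{d-1}\le c$ for every $i$, then decreasing functions $g_i$ of $B_i$ satisfy
\[
\IE\Big[\prod_ig_i(\C_u^\rho)\Big]\le\prod_i\IE\big[g_i(\C_u^{\rho-\eps})\big].
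\]
\item Suppose that $|x_i-x_j|\ge R$ for $i\neq j$ and that no line meets three of the balls $B(x_i,L+5)$. There is $c'=c'(d,n)>0$ such that, if $T\ge1/c'$, increasing functions $f_i$ of $B_i$ satisfy
\[
\IE\Big[\prod_if_i(\C_u^\rho)\Big]\le\prod_i\IE\big[f_i(\C_{u+\delta}^{\rho+\eps})\big]+n^2\exp\big\{-c'(u+\delta)\eps^{d-1}T\log T\big\}.
\]
\end{enumerate}
\end{theorem}

In (a) the constants do not depend on $n$, and the balls may be aligned.

\begin{proof}
(a) Let $r:=\eps/(2L)$. Let $U_i$ be the set of directions of lines meeting $\hat B_i$ and some other $\hat B_j$. By hypothesis, $\sigma(U_i)\le C\sum_{j\ne i}(L/|x_i-x_j|)^m\le F(r/2)$.

Strassen's theorem \cite[Theorem 11]{St} states that probability measures $P,P'$ on a compact metric space can be coupled at distance at most $r$ if $P(A)\le P'(A^r)$ for every closed $A$, where $A^r$ is the closed $r$-neighborhood. We check this for $P=\sigma$ and $P'=\sigma(\cdot\mid U_i^c)$, with the angle as metric. We may assume that $A$ is nonempty and that $A^r$ is not the whole space. Then some direction is at distance exactly $r/2$ from $A$, and the open ball of radius $r/2$ around it lies in $A^r\setminus A$. Hence $\sigma(A^r\setminus U_i)\ge\sigma(A)$, as required.

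Now repeat the proof of \eqref{e:push} with origin $x_i$. Rotate each line, independently, by an angle at most $r$ according to this coupling, and dilate by $(1-\sigma(U_i))^{-1/m}$. We obtain $\C_u^{\rho-\eps}\preceq_{B_i}\C^\rho(\tilde\omega_i)$, where $\tilde\omega_i$ is the set of lines of $\omega$ meeting $\hat B_i$ with direction outside $U_i$. The processes $\tilde\omega_i$ are independent and $g_i(\C_u^\rho)\le g_i(\C^\rho(\tilde\omega_i))$, which proves (a).

(b) Apply \eqref{e:room} successively $n-1$ times in $B_i$, at intensity $u+\delta$ and with $\eps/(n-1)$ in place of $\eps$. This shows that $\C_{u+\delta}^{\rho+\eps}$ dominates, in $B_i$, the union of $\C_u^\rho$ and $n-1$ independent clouds, one parallel to each $x_j-x_i$. Each cloud has density of order $(u+\delta)(\eps/(nL))^m$.

Different pairs of balls have disjoint sets of shared lines. As in Subsection~\ref{ss:shared}, these are dominated by independent homogeneous processes on $D\times D$, with Poisson$(\lambda)$ numbers of points $N_{ij}$. Given all the $N_{ij}$, the dominating sets in the $n$ balls are independent. Condition on $N_{ij}\le\lfloor H/2\rfloor$ for all pairs. By Proposition~\ref{p:cloud}(ii), each $N_{ij}$ is then dominated by the smaller of the sizes of the two clouds assigned to that pair. We conclude as in \eqref{e:mult}, with error at most $n^2(2e\lambda/H)^{H/2}$.
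\end{proof}

\section{Covering by slanted cylinders}\label{s:cover}

Fix $\eta\in(0,1/(8d)]$ and put $r_0:=d+11$. A \emph{stick} with base $y\in\Z^m$ is a set of $\lfloor\eta L\rfloor$ consecutive points of $(\{y\}\times\Z)\cap[-L,L]^d$. Given $s\ge1$, a line is \emph{upright} if its slope is at most $s/L$, and \emph{slanted} otherwise.

\begin{proposition}\label{p:cover}
For each integer $M\ge1$ there is $s_0=s_0(d,\eta,M)$ such that the following holds for every $s\ge s_0$, every $u>0$ and all $L\ge L_0(d,\eta,M,s,u)$. If $X$ is a union of $n\ge1$ sticks whose bases are at mutual distance at least $s$, then
\[
\IP\big[\text{every point of $X$ is within distance $r_0$ of a slanted line of }\omega\big]\le L^{-Mn}.
\]
\end{proposition}

The idea is that, after deleting a set $S$ of $O(n)$ lines, the other lines leave uncovered the expected proportion of most parts of $X$. The lines of $S$ would have to cover all that is left. But the other lines also leave no more than the expected proportion of the small set covered by $S$, and this is a contradiction.

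Write $X_l:=X\cap B(l,r_0)$ and $X_S:=\bigcup_{l\in S}X_l$. Let $\nu$ be the restriction of $u\mu$ to slanted lines with $X_l\ne\emptyset$. In this section $\omega$ denotes a Poisson process of intensity $\nu$. The total mass satisfies $|\nu|\le CL^m\le L^d$.

A slanted line at angle $\theta$ with the vertical has $\sin\theta\ge s/(2L)$. Its cylinder contains at most $C/\sin\theta$ points of each stick, and meets at most $C(1+L\sin\theta/s)$ sticks, with $C=C(d)$. Hence
\begin{equation}\label{e:oneline}
|X_l|\le C_0L/s\qquad\text{for slanted }l,\quad\text{where }C_0=C_0(d).
\end{equation}
Cut each stick into intervals of between $\sqrt L$ and $3\sqrt L$ points, called \emph{cells}. For a cell $Q$ put $a_Q(l):=|Q\cap X_l|/|Q|$.

\begin{lemma}\label{l:xray}
Let $\varphi:X\to[-1,1]$ sum to zero over each cell, and set
\[
I(l):=\frac1L\sum_{x\in X_l}\varphi(x),\qquad J(l):=\frac1L\sum_Q|Q|\,a_Q(l)^2 .
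\]
Then $|\int I\dd\nu|+\int(I^2+J+J^2)\dd\nu\le CnL^{-1/2}\log L$.
\end{lemma}

\begin{proof}
Let $G(z)$ be the $\mu$-measure of the lines within distance $r_0$ of both $0$ and $z$. Let $g(t)$ be the volume of the intersection of two balls of radius $r_0$ in $\R^m$ whose centers are at distance $t$. Then $G(z)=\int g(|z|\sin\theta)\dd F(\theta)$, so for $|z|\ge4r_0$,
\[
G(z)=c|z|^{-m}\int_0^{2r_0}g(t)\,t^{m-1}\big(1-t^2/|z|^2\big)^{-1/2}\dd t=c'|z|^{-m}+O(|z|^{-m-2}).
\]
Consequently $G(z)\le C(1+|z|)^{-m}$. Also $|G(z)-G(z')|\le C\sqrt L\,|z|^{-d}$ whenever $|z|\ge6\sqrt L$ and $|z-z'|\le3\sqrt L$.

Fix $x\in X$ and consider $\sum_y\varphi(y)G(x-y)$. The cells within distance $6\sqrt L$ of $x$ contribute at most $C\sqrt L$ in absolute value. On each other cell we may subtract from $G(x-y)$ its value at one point of the cell. These cells therefore contribute at most $C\sqrt L\log L$. Since $|X|\le nL$,
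\[
\int I^2\dd\mu=L^{-2}\sum_{x,y}\varphi(x)\varphi(y)G(x-y)\le CnL^{-1/2}\log L.
\]
Next, $\int I\dd\mu=L^{-1}G(0)\sum_x\varphi(x)=0$, and upright lines contribute at most $Cn(s/L)^m$ to this integral. Finally, $\sum_{x,y\in Q}G(x-y)\le C|Q|$ because $m\ge2$, and there are at most $n\sqrt L$ cells. Hence $\int J\dd\mu\le CnL^{-1/2}$. For slanted lines $J\le|X_l|/L\le C_0$, which bounds $\int J^2\dd\nu$.
\end{proof}

For $Y\subset X$ and a finite set of lines $\xi$, define
\begin{gather*}
A_Q(\xi):=\sum_{l\in\xi}a_Q(l),\qquad V_Q^Y(\xi):=\frac{|(Q\cap Y)\setminus X_\xi|}{|Q|},\\
b_Q^Y(\xi):=V_Q^Y(\xi)-V_Q^Y(\emptyset)e^{-A_Q(\xi)},\qquad \Psi^Y(\xi):=\frac1L\sum_Q|Q|\,b_Q^Y(\xi)^2 .
\end{gather*}
We say that $\xi$ is \emph{$(Y,K)$-regular} if there is $S\subset\xi$ with $|S|\le6Kn$ and $\Psi^Y(\xi\setminus S)\le nL^{-1/16}$.

\begin{lemma}\label{l:regular}
Fix $K\ge1$. For large $L$, uniformly in $X$ and $Y$, the process $\omega$ is $(Y,K)$-regular with probability at least $1-L^{-Kn}$.
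\end{lemma}

\begin{proof}
We drop the superscript $Y$, and first compute the effect of adding a line $l$ to $\xi$. For a cell $Q$ write $a=a_Q(l)$, $b=b_Q(\xi)$ and
\[
z:=\frac1{|Q|}\sum_{x\in Q\cap X_l}\big(\mathbf 1_{Y\setminus X_\xi}(x)-V_Q(\xi)\big),
\]
so that $|b|\le1$ and $|z|\le a\le1$. The new value of $V_Q$ is $(1-a)V_Q(\xi)-z$. Hence the new value of $b_Q$ is $b'=(1-a)b-z-w$, where
\[
0\le w=V_Q(\emptyset)e^{-A_Q(\xi)}(e^{-a}-1+a)\le a^2/2 .
\]
Expanding the square gives $b'^2\le b^2-2bz+6a^2$. Summing over the cells,
\[
\Psi(\xi\cup\{l\})-\Psi(\xi)\le Z_\xi(l):=-2I(l)+6J(l),
\]
where $I$ is built from the function equal to $b_Q(\xi)(\mathbf 1_{Y\setminus X_\xi}-V_Q(\xi))$ on each cell $Q$. This function satisfies the hypotheses of Lemma~\ref{l:xray}. So with $\tau:=L^{-1/8}$, for every $\xi$ and large $L$,
\[
\tau^{-1}\Big|\int Z_\xi\dd\nu\Big|+\tau^{-2}\int Z_\xi^2\dd\nu\le nL^{-1/5}.
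\]
Using Chebyshev's inequality, and $e^x\le1+x+x^2$ for $x\le1$, we obtain
\begin{equation}\label{e:drift}
L^{1/5}\,\nu(Z_\xi>\tau)\le n,\qquad \int_{\{Z_\xi\le\tau\}}\big(e^{Z_\xi/\tau}-1\big)\dd\nu\le n .
\end{equation}

Sample $\omega$ as a Poisson$(|\nu|)$ number of independent lines of law $\nu/|\nu|$, and examine them in order. Let $\xi$ be the set of lines kept so far. Keep the next line $l$ if $Z_\xi(l)\le\tau$, and otherwise put it in $S$. By \eqref{e:drift}, each step multiplies each of $e^{\Psi(\xi)/\tau}$ and $L^{|S|/5}$ by a factor of conditional expectation at most $1+n/|\nu|$. Both start from $1$. Averaging over the number of steps gives
\[
\IE\big[e^{\Psi(\omega\setminus S)/\tau}\big]\le e^n,\qquad \IE\big[L^{|S|/5}\big]\le e^n .
\]
By Markov's inequality, regularity fails with probability at most $e^n(e^{-nL^{1/16}}+L^{-6Kn/5})\le L^{-Kn}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cover}]
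Let $K_1:=M+1$, $K_2:=(6d+1)K_1$ and $s_0:=500C_0K_2/\eta$. Consider the following events.
\begin{enumerate}[(i)]
\item $\omega$ is $(X,K_1)$-regular.
\item For every $S\subset\omega$ with $|S|\le6K_1n$, the set $\omega\setminus S$ is $(X_S,K_2)$-regular.
\item $\sum_{l\in\omega}|X_l|\le\frac1{500}|X|\log L$.
\end{enumerate}
By Lemma~\ref{l:regular}, (i) fails with probability at most $L^{-K_1n}$. By the same lemma and the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the expected number of sets $S$ violating (ii) is at most
\[
\sum_{j\le6K_1n}\frac{|\nu|^j}{j!}L^{-K_2n}\le eL^{-K_1n}.
\]
For (iii), recall that $|X_l|/L\le C_0$, $\int|X_l|\dd\nu\le CnL$ and $|X|\ge\eta nL/2$. For the constant $\theta:=2000K_1/\eta$ we thus have $\IE[\exp\{\theta\sum_l|X_l|/L\}]\le e^{Cn}$. So (iii) fails with probability at most $e^{Cn}L^{-2K_1n}\le L^{-K_1n}$. The three failure probabilities add up to at most $L^{-Mn}$.

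It remains to show that (i)--(iii) exclude $X_\omega=X$. Suppose otherwise. Let $S$ be given by (i), and put $\omega':=\omega\setminus S$ and $Y:=X_S$. Let $S'\subset\omega'$ be given by (ii), and put $\omega'':=\omega'\setminus S'$. As $X\setminus X_{\omega'}\subset Y$, every cell satisfies
\begin{equation}\label{e:compare}
V_Q^X(\omega')\le V_Q^Y(\omega'').
\end{equation}

Pick a cell $Q$ with probability $|Q|/|X|$. The variables $b_Q^X(\omega')^2$ and $b_Q^Y(\omega'')^2$ have means at most $CL^{-1/16}$. By (iii), $A_Q(\omega)$ has mean at most $\frac1{500}\log L$. By \eqref{e:oneline}, $V_Q^Y(\emptyset)$ and $A_Q(S')$ have means at most $12C_0K_2/(\eta s)\le1/36$. By Markov's inequality, there is a cell in which each of these five variables is at most six times its bound. In that cell $e^{-A_Q(\omega')}\ge L^{-1/80}$, while \eqref{e:compare} gives
\[
e^{-A_Q(\omega')}-CL^{-1/32}\le\tfrac16e^{-A_Q(\omega'')}+CL^{-1/32}\le\tfrac16e^{1/6}e^{-A_Q(\omega')}+CL^{-1/32}.
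\]
This is impossible for large $L$.
\end{proof}

\section{Optimality}\label{s:opt}

Fix $\eta\in(0,1/(8d)]$. Take $s\ge d+5+1/\eta$ for which Proposition~\ref{p:cover} applies with $M=d+m^2$. From now on $L$ is large.

\subsection{Tubes}

Let $\F$ be the set of lines with $|p_1|,|p_2|\le\eta L/2$ and $|q|\le1/(\eta L)$. For $\eps\in[0,1)$, let $\F_i^\eps$ be the set of lines $l'$ for which some $l\in\F$ satisfies
\begin{equation}\label{e:close}
|p_i(l')-p_i(l)|\le2\eps,\qquad|q(l')-q(l)|\le(1+3\eta)\eps/L .
\end{equation}
These lines are upright, and $\F_i^0=\F$. From \eqref{e:mu} we get, for all $y\in\R^m$,
\begin{equation}\label{e:sizes}
\begin{gathered}
\mu(\F)\asymp\min\{1,L^2/R\}^m,\qquad \mu(\F_1^\eps)=\mu(\F_2^\eps)\le C,\\
\mu\big(l\in\F:|p_i(l)-y|\le10s\big)\le CL^{-m}\mu(\F).
\end{gathered}
\end{equation}
The \emph{tube} of $l\in\F$ in $B_i$ is the set $B(l,\rho)\cap B_i$. Let $\mathcal A_i^k(\rho)$ be the family of closed sets that contain the tubes of $k$ lines of $\F$ whose positions $p_i$ are at mutual distance at least $10s$. Its indicator is an increasing function of $B_i$; it is measurable because $\F$ is compact.

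\begin{proposition}\label{p:tubes}
Let $v>0$, $\rho>0$ and $\rho+\eps\le5$. Put $\Delta:=CL^{-m}$ if $\eps>0$, and $\Delta:=CL^{-m^2}$ if $\eps=0$. For the process $\omega$ of intensity $v\mu$ and every $k\ge1$,
\begin{gather}
\IP\big[\C^{\rho+\eps}(\omega)\in\mathcal A_i^k(\rho)\big]\le\frac{(v\mu(\F_i^\eps)+\Delta)^k}{k!},\label{e:tubes}\\
\IP\big[\C^{\rho+\eps}(\omega)\in\mathcal A_i^1(\rho),\ \omega\cap\F_i^\eps=\emptyset\big]\le\Delta.\label{e:onetube}
\end{gather}
\end{proposition}

\begin{proof}
By symmetry take $i=1$. Suppose that the tube of $l=(p,q)\in\F$ is contained in $\C^{\rho+\eps}(\omega)$. Let $\U$ be the set of upright lines of $\omega$ whose cylinders of radius $\rho+\eps$ meet this tube. They all satisfy $|p_1-p|\le4s$. Put $z(t):=(p+tq,t)$. For $|t|\le(1-\eta)L$ the ball $B(z(t),\rho)$ lies in the tube. Call such a height $t$ \emph{filled} if this ball is contained in $\C^{\rho+\eps}(\U)$. Let $j_0:=2$ if $\eps>0$, and $j_0:=d$ if $\eps=0$. We claim that one of the following holds:
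\begin{enumerate}[(1)]
\item some line of $\U$ belongs to $\F_1^\eps$;
\item $|\U|\ge j_0$;
\item some closed interval of length $\eta L$ in $[-(1-\eta)L,(1-\eta)L]$ contains no filled height.
\end{enumerate}

Let $\eps>0$, and assume that (2) and (3) fail. Then $\U$ consists of a single line $l'=(p',q')$, and there are filled heights $t_-\le-(1-2\eta)L$ and $t_+\ge(1-2\eta)L$. At a filled height $\dist(z(t),l')\le\eps$. Therefore
\[
|p'-p+t_\pm(q'-q)|\le\eps\sqrt{1+s^2/L^2}.
\]
These two inequalities imply \eqref{e:close}, so (1) holds.

Let $\eps=0$, and assume that (1) and (2) fail. Then $l\notin\U$ and $|\U|\le m$. For $l'\in\U$ let $\theta(l')$ be its angle with $l$, and let $w(l')$ be the vector from $z(t)$ to the nearest point of $l'$. The hyperplane orthogonal to $l$ has dimension $m$. It therefore contains a unit vector $\mathbf n$ with $\langle\mathbf n,w(l')\rangle\le0$ for all $l'\in\U$: take $\mathbf n$ orthogonal to all but one of these vectors and choose its sign. Projecting orthogonally to $l'$, we find
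\[
\dist(z(t)+\rho\mathbf n,l')^2\ge\rho^2-\rho^2\sin^2\theta(l')+|w(l')|^2 .
\]
Hence $t$ can be filled only if $\dist(z(t),l')\le\rho\sin\theta(l')$ for some $l'\in\U$. For each $l'$ this confines $t$ to an interval of length at most $2\rho$, which is empty if $l'$ is parallel to $l$. Thus the filled heights lie in $m$ intervals of bounded length, and (3) holds. The claim is proved.

In case (3), for every $t$ in the interval, some point of $B(z(t),\rho)$ is covered by a slanted cylinder. So $z(t)$ is within distance $10$ of a slanted line. Along the interval $p+tq$ moves by at most $1$. Consequently there is a stick, with base within distance $d+1/\eta\le s$ of $p$, all of whose points are within distance $r_0$ of slanted lines.

On the event in \eqref{e:tubes}, apply the claim to each of the $k$ tubes, and let $k_j$ of them be assigned to case $(j)$. The tubes are $10s$-separated, so their sets $\U$ are disjoint and their sticks are $s$-separated. We obtain:
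\begin{itemize}
\item $k_1$ lines of $\omega$ in $\F_1^\eps$;
\item $k_2$ tuples of $j_0$ upright lines of $\omega$, each tuple having its positions in the disc of radius $L$ and within distance $8s$ of one another;
\item $k_3$ sticks that are $s$-separated and covered by slanted cylinders of radius $r_0$.
\end{itemize}
All the lines in the first two items are distinct. The set of tuples described in the second item has $(v\mu)^{\otimes j_0}$-measure at most $CL^{m-mj_0}$. There are at most $CL^d$ sticks, and the slanted lines are independent of the upright ones. By the Mecke formula and Proposition~\ref{p:cover}, the probability in \eqref{e:tubes} is at most
\[
\sum_{k_1+k_2+k_3=k}\frac{(v\mu(\F_1^\eps))^{k_1}}{k_1!}\,\frac{(CL^{m-mj_0})^{k_2}}{k_2!}\,\frac{(CL^{d-M})^{k_3}}{k_3!}.
\]
The multinomial theorem gives \eqref{e:tubes}. Keeping only the terms with $k=1$ and $k_1=0$ gives \eqref{e:onetube}.
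\end{proof}

\subsection{Increasing functions}

Put
\[
\bar\lambda:=u\mu(\F),\qquad\bar\Lambda:=(u+\delta)\mu(\F_1^\eps)+\Delta,\qquad\bar H:=\frac{\bar\Lambda^2}{(1-\eta)\bar\lambda},
\]
and note that $\bar\lambda\le C$. Let $1\le k\le cL^m$, and condition on $\omega$ having exactly $k$ lines in $\F$. By \eqref{e:sizes}, each of them is $10s$-separated from the previous ones, at both heights $0$ and $R$, with conditional probability at least $1-\eta$. If this happens for all of them, then $\C_u^\rho\in\mathcal A_1^k(\rho)\cap\mathcal A_2^k(\rho)$. Together with \eqref{e:tubes}, this gives
\[
\Err^+\ge e^{-\bar\lambda}\frac{((1-\eta)\bar\lambda)^k}{k!}-\Big(\frac{\bar\Lambda^k}{k!}\Big)^2 .
\]
The ratio of the second term to the first is $e^{\bar\lambda}\bar H^k/k!$. Hence
\begin{equation}\label{e:lower}
\Err^+\ge c\Big(\frac{\bar\lambda}{2k}\Big)^k\qquad\text{if }1\le k\le cL^m\text{ and }e^{\bar\lambda}\frac{\bar H^k}{k!}\le\frac12 .
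\end{equation}
Since $k!\ge(k/e)^k$, the last condition holds whenever $k\ge(1+\eta)e\bar H$ and $k\ge C$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:sharp}(b,c)]
By \eqref{e:sizes}, $\bar\lambda\asymp\min\{1,1/T\}$ and $\bar H\le C\max\{1,T\}$. Take $k=\lceil C\max\{1,T\}\rceil$ in \eqref{e:lower}, which is allowed for $R\le cL^3$. This gives $\Err^+\ge c$ for bounded $T$, and $\Err^+\ge\exp\{-CT\log T\}$ for $T\ge2$. Part (b) follows.

In the regime of (c), the slope constraint in the definition of $\F$ is eventually automatic, since $|q|\le\eta L/R=o(1/L)$. With $V:=\kappa_m(\eta L/2)^m$, formula \eqref{e:mu} gives
\[
\bar\lambda\sim u\beta R^{-m}V^2,\qquad \bar\Lambda\le(1+o(1))(u+\delta)\beta V\kappa_m\big((1+3\eta)\eps/L\big)^m .
\]
Thus $\bar H\le(1+O(\eta))H_*$ eventually, with $H_*$ as in \eqref{e:Hstar}. We may therefore use \eqref{e:lower} with $k=(1+O(\eta))eH_*$, which is $o(L^m)$. It yields $-\log\Err^+\le(2+o(1))k\log T$. Letting $\eta\to0$ completes the proof.
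\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:intensity}(b)]
Now $\bar\Lambda\le C(\bar\lambda+L^{-m^2})$, so that
\[
\bar H\le C\big(\bar\lambda+L^{-2m^2}/\bar\lambda\big)\le C\big(\min\{1,L^2/R\}^m+(R/L^{2d})^m+L^{-2m^2}\big).
\]
If $CL^2\le R\le cL^{2d}$, then $\bar H$ is small and \eqref{e:lower} with $k=1$ gives $\Err^+\ge c(L^2/R)^m$. If $R\le CL^2$, a large constant $k$ gives $\Err^+\ge c$. If $c_2L^{2d}\le R\le c_2L^{2d+1}$ with $c_2$ small, take $k=\lceil C+C(R/L^{2d})^m\rceil\le cL^m$. Then $\bar\lambda/k\ge L^{-C}$, and so $-\log\Err^+\le C(R/L^{2d})^m\log L$.
\end{proof}

\subsection{Decreasing functions}

Let $g_i$ be the indicator of the complement of $\mathcal A_i^1(\rho-\eps)$. If the process of intensity $(u-\delta)\mu$ has a line in $\F$, then $g_i(\C_{u-\delta}^{\rho-\eps})=0$. Applying \eqref{e:onetube} with $\rho-\eps$ in place of $\rho$, we obtain
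\begin{equation}\label{e:lowerdec}
\Err^-\ge\exp\big\{-u\mu(\F_1^\eps\cup\F_2^\eps)\big\}-\exp\big\{-2(u-\delta)\mu(\F)\big\}-2\Delta .
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{t:sharp}(a) and~\ref{t:intensity}(a)]
Recall that $2(u-\delta)>u$. If $\eps=0$, then $\F_1^\eps\cup\F_2^\eps=\F$, and \eqref{e:lowerdec} gives $\Err^-\ge c\mu(\F)-CL^{-m^2}$. By \eqref{e:sizes}, the first term dominates for $R\le cL^{m+2}=cL^{d+1}$. This proves Theorem~\ref{t:intensity}(a).

If $\eps>0$, suppose that $R\le\eta^3L^2$. Since $p_2=p_1+Rq$,
\begin{align*}
\F&\supset\big\{|p_1|\le(1-2\eta)\eta L/2,\ |q|\le1/(\eta L)\big\},\\
\F_1^\eps\cup\F_2^\eps&\subset\big\{|p_1|\le(1+\eta)\eta L/2,\ |q|\le(1+2\eta)/(\eta L)\big\}.
\end{align*}
Hence $\mu(\F)\asymp1$ and $\mu(\F_1^\eps\cup\F_2^\eps)\le(1+O(\eta))\mu(\F)$. Choose $\eta$ so small that $(1+O(\eta))u<2(u-\delta)$. Then \eqref{e:lowerdec} gives $\Err^-\ge c$ for large $L$, which proves Theorem~\ref{t:sharp}(a).
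\end{proof}

\end{document}
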